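\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fF}{f^{\{F\}}}
\newcommand{\fI}{f^{\{I\}}}
\newcommand{\fE}{f^{\{E\}}}
\newcommand{\fS}{f^{\{S\}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\title{Sharp Order and Stability Barriers for Implicit-Explicit\\ Multirate Infinitesimal GARK Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work determines the accuracy and the linear stability that are attainable by implicit-explicit multirate infinitesimal GARK (IMEX-MRI-GARK) methods. Chinomona and Reynolds gave order conditions for these methods through order four, and left open both the extension to order five and the construction of a fourth order method with a nonempty joint stability region. We prove that no IMEX-MRI-GARK method has order five, for any number of stages and any coupling polynomials. More generally, if the first fast stage uses slow data from $m$ later times, then the maximal order is exactly $2m+4$. The barrier disappears when the fast function is affine. We then show that, for every fast sector angle below $90^\circ$, there is an internally consistent, solve-decoupled method of order four that is stable for all implicit eigenvalues in the closed left half-plane and all explicit eigenvalues in any prescribed bounded part of it. At a fast angle of $90^\circ$, the joint stability region of every internally consistent, solve-decoupled method is a finite set.
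\end{abstract}

\section{Introduction}

Models that couple several physical processes are often integrated by methods that give each process its own treatment. Implicit-explicit (IMEX) methods separate stiff terms from nonstiff ones, while multirate methods separate fast terms from slow ones. Both ideas apply to the initial-value problem (IVP)
\begin{equation}\label{eq:ivp}
y'=\fI(t,y)+\fE(t,y)+\fF(t,y),\qquad y(t_0)=y_0,
\end{equation}
in which $\fI$ is slow and stiff, $\fE$ is slow and nonstiff, and $\fF$ is fast.

Infinitesimal multirate methods, which go back to \cite{KW,WKG}, advance the fast process through a sequence of forced IVPs that are regarded as solved exactly. Sandu \cite{Sandu} introduced polynomial forcing and obtained the MRI-GARK methods, of orders up to four. Chinomona and Reynolds \cite{CR} extended these to \eqref{eq:ivp}. Their main theorems give conditions for orders three and four. They list fifth order conditions and tables as future work, and they report that the joint stability regions of their fourth order table are empty.

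Later work has proceeded in two directions. One is to restart the fast solution in every stage. This gives order five for a linear fast function \cite{LCR}, and IMEX methods through order four, whose stability is studied numerically on truncated sectors \cite{FRR}. The other is the B-series calculus of Gomillion and Sandu \cite{GS}, which covers infinitesimal methods and provides a route to order conditions of any order. To our knowledge, it has not been determined for which orders the IMEX-MRI-GARK conditions have a solution, nor which joint stability regions are possible.

The purpose of this paper is to answer both questions. We show that the fourth order conditions of \cite{CR} are the last that can be satisfied. This is the case $m=0$ of a barrier $2m+4$ (Theorem \ref{thm:barrier}), which is attained for every $m$ (Theorem \ref{thm:attain}). For internally consistent, solve-decoupled methods, we then show that the joint stability region $\J_{\alpha,\beta}$ is finite when the fast angle is $\alpha=90^\circ$ (Theorem \ref{thm:unstable}). For each $\alpha<90^\circ$, it can contain an arbitrarily large half-disc, at order four and with implicit angle $\beta=90^\circ$ (Theorem \ref{thm:stable}).

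Several ideas have classical precedents. The order barrier uses the sum-of-squares mechanism that limits Runge--Kutta methods with positive weights to order four in the explicit case and six in the diagonally implicit case \cite{Hairer,Kraai,RS}. Here no sign condition is placed on the coupling coefficients, since positivity comes from integrating the fast process forward in time. Our high order methods gain one order at a time, as in deferred correction \cite{BLM,DGR}, but they never return to an earlier time. The stiff limit of our stability function is modeled on the Douglas scheme \cite{Douglas}. Stability restrictions for multirate methods with finite step ratios, including the adverse effect of internal consistency, are studied in \cite{RLSWS}.

\section{Implicit-Explicit Multirate Infinitesimal GARK Methods}

We recall the methods of \cite{CR}, with each stage rescaled to the unit interval. At first we impose no triangular structure on the coefficients. All right-hand side functions are assumed to be smooth.

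\begin{definition}[Infinitesimal methods]\label{def:method}
Let $0=c_1\le\dots\le c_s=1$, $\Delta c_i=c_i-c_{i-1}$ and $\tau_i(\sigma)=c_{i-1}+\Delta c_i\sigma$. Let $\gamma_{ij}$ and $\omega_{ij}$ be real polynomials, for $2\le i\le s$ and $1\le j\le s$. A step of size $H$ sets $Y_1=y_n$ and, for $i=2,\dots,s$,
\begin{equation}\label{eq:method}
\begin{aligned}
v_i'(\sigma)&=H\Delta c_i\,\fF\big(t_n+\tau_i(\sigma)H,v_i(\sigma)\big)
+H\sum_j\big(\gamma_{ij}(\sigma)\fI_j+\omega_{ij}(\sigma)\fE_j\big),\\
v_i(0)&=Y_{i-1},\qquad Y_i=v_i(1).
\end{aligned}
\end{equation}
Here $f^{\{\cdot\}}_j=f^{\{\cdot\}}(t_n+c_jH,Y_j)$, and the result is $y_{n+1}=Y_s$. The method has order $p$ if its local error is $O(H^{p+1})$ on every problem.
\end{definition}

An \emph{IMEX-MRI-GARK method} has $\gamma_{ij}=0$ for $j>i$ and $\omega_{ij}=0$ for $j\ge i$. An \emph{MRI-GARK method} has $\omega_{ij}=\gamma_{ij}$, so that it sees only $\fS=\fI+\fE$. We call stage $i$ \emph{fast} if $\Delta c_i>0$, and \emph{slow} otherwise. A slow stage is an ordinary Runge--Kutta stage with coefficients $\bar\gamma_{ij}=\int_0^1\gamma_{ij}$ and $\bar\omega_{ij}=\int_0^1\omega_{ij}$. A lower triangular method is \emph{solve-decoupled} if its fast stages have zero diagonal coefficients. A method is \emph{internally consistent} if
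\begin{equation}\label{eq:ic}
\sum_j\gamma_{ij}(\sigma)=\sum_j\omega_{ij}(\sigma)=\Delta c_i\qquad\text{for all $i$ and $\sigma$}.
\end{equation}
The order theorems of \cite{CR} assume \eqref{eq:ic}.

\begin{definition}[Look-ahead]
Let $i_0$ be the first fast stage, and let $\delta=c_{i_0}$. Count the distinct positive values in $\{c_j:\gamma_{i_0j}\not\equiv0\}$, and those in $\{c_j:\omega_{i_0j}\not\equiv0\}$. The \emph{look-ahead} $m$ is the smaller of the two counts.
\end{definition}

Every IMEX-MRI-GARK method has $m=0$, because $c_j=0$ for $j<i_0$. The same holds for the explicit and solve-decoupled implicit methods of \cite{Sandu}. A lower triangular MRI-GARK method that is not solve-decoupled has $m\le1$.

\subsection{Order Barrier}

\begin{theorem}[Order barrier]\label{thm:barrier}
A method \eqref{eq:method} with look-ahead $m$ has order at most $2m+4$. Moreover, there are a polynomial problem on $[0,1]$ and a constant $\kappa>0$ such that, for every division of $[0,1]$ into $N$ steps, the error at $t=1$ is at least $\kappa N^{-(2m+4)}$. When $m=0$ one may take $\kappa=\delta^5/180$.
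\end{theorem}

\begin{proof}
Consider, with zero initial values,
\begin{equation}\label{eq:test}
u_k'=t^k\quad(0\le k\le m+1),\qquad
q'=\sum_{k=0}^{m+1}\Big(u_k-\frac{t^{k+1}}{k+1}\Big)^2 .
\end{equation}
The equation for $q$ forms $\fF$. The equations for $u$ form a slow function whose count equals $m$, and the other slow function is zero. The exact solution is $u_k^*=t^{k+1}/(k+1)$, $q^*=0$. The slow values depend only on time, so the stage equations have a unique solution. No stage decreases $q$.

Fix a step $[t_n,t_n+H]$. Let $d_0=0$, and let $d_1,\dots,d_m$ be the positive abscissae at which stage $i_0$ uses the chosen slow function. Define $a\in\mathbb{R}^{m+2}$ by
\[
\pi(t)=\prod_{l=0}^m(t-t_n-d_lH)=\sum_{k=0}^{m+1}a_kt^k .
\]
The roots of $\pi$ lie in $[0,1]$, so $\|a\|_2\le2^{m+1}$. In stage $i_0$, the forcing of $a^Tu$ is a combination of the values $\pi(t_n+d_lH)=0$. Hence $a^Tu$ is constant throughout this stage, which covers the times $t_n+\tau H$ with $0\le\tau\le\delta$. On the other hand,
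\[
a^Tu^*(t_n+\tau H)=a^Tu^*(t_n)+H^{m+2}\Pi(\tau),\qquad
\Pi(\tau)=\int_0^\tau\prod_{l=0}^m(\sigma-d_l)\,d\sigma .
\]
Since $\|u-u^*\|_2^2\ge4^{-m-1}(a^Tu-a^Tu^*)^2$, stage $i_0$ increases $q$ by at least $\kappa H^{2m+5}$, where
\[
\kappa=4^{-m-1}\min_{C\in\mathbb{R}}\int_0^\delta\big(\Pi(\tau)-C\big)^2d\tau>0 .
\]
Applied to the first step, this excludes order $2m+5$. Summing over the steps gives $q_N\ge\kappa\sum_nH_n^{2m+5}\ge\kappa N^{-(2m+4)}$, by convexity. For $m=0$ we have $\Pi=\tau^2/2$, and the minimum equals $\delta^5/45$.
\end{proof}

\begin{remark}
The proof does not use internal consistency. It also applies to autonomous problems, since the equation $t'=1$ may be appended to $\fF$. In \cite{CR}, each fast IVP is replaced by a Runge--Kutta step of sufficiently high order. On \eqref{eq:test} such a step is exact once its order is large enough, so the barrier holds in that formulation as well.
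\end{remark}

\begin{remark}
The obstruction can be located among the order conditions. For an internally consistent IMEX-MRI-GARK method, define
\[
a(\tau_i(\sigma))=\sum_j\Big(\sum_{l<i}\bar\omega_{lj}+\int_0^\sigma\omega_{ij}\Big)c_j
\]
on the fast stages. This is the continuous form of $\mathbf{A}^{\{F,E\}}c^{\{S\}}$ in \cite{CR}. Orders three and four require $\int_0^1a=\frac16$ and $\int_0^1\tau a=\frac18$, among other conditions. Order five requires $\int_0^1\tau^2a=\frac1{10}$ and $\int_0^1a^2=\frac1{20}$, and hence $\int_0^1(a-\tau^2/2)^2=0$. But $a$ vanishes on $[0,\delta]$.
\end{remark}

\subsection{Attainable Order}

The error made in the first fast stage cannot be removed. We now show that its linear effect can be cancelled to any order, so that only its square remains. Let $y$ solve \eqref{eq:ivp} with $y(t_n)=y_n$, and put $\phi(\tau)=\fS(t_n+\tau H,y(t_n+\tau H))$. An MRI-GARK method with distinct abscissae solves
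\begin{equation}\label{eq:sweep}
v'(\tau)=H\fF(t_n+\tau H,v)+Hg(\tau),\qquad v(0)=y_n,\qquad Y_i=v(c_i).
\end{equation}
Here $g=\sum_j\lambda_j(\tau)\fS_j$ is piecewise polynomial, and $\gamma_{ij}(\sigma)=\Delta c_i\lambda_j(\tau_i(\sigma))$.

\begin{lemma}[Moments of the defect]\label{lem:moment}
Suppose that $g-\phi=O(H^{m+1})$ uniformly on $[0,c]$, and that $\int_0^c\tau^k(g-\phi)\,d\tau=O(H^r)$ for $0\le k\le k_*$. Then
\[
v(c)-y(t_n+cH)=O\big(H^{r+1}+H^{m+k_*+3}+H^{2m+5}\big).
\]
The last term is absent if $\fF$ is affine in $y$.
\end{lemma}

\begin{proof}
By Gronwall's inequality, $e(\tau)=v(\tau)-y(t_n+\tau H)$ is $O(H^{m+2})$. Let $\Psi(t,t')$ be the transition matrix of $\partial_y\fF(t,y(t))$. Variation of constants gives
\[
e(c)=H\int_0^c\Psi(t_n+cH,t_n+\tau H)\big(g(\tau)-\phi(\tau)+O(|e(\tau)|^2)\big)\,d\tau .
\]
The quadratic term contributes $O(H^{2m+5})$, and it vanishes in the affine case. As a function of $\tau$, the matrix $\Psi$ is a polynomial of degree at most $k_*$ with bounded coefficients, plus $O(H^{k_*+1})$. These two parts give the other two terms.
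\end{proof}

\begin{theorem}[Attainable order]\label{thm:attain}
Let $m\ge0$, $p\ge2m+4$ and $s\ge m+2+\sum_{r=m+1}^{p-1}r$. For any $0=c_1<\dots<c_s=1$, there is an internally consistent MRI-GARK method with look-ahead $m$ whose stages $i>m+1$ are explicit. It has order $2m+4$, and it has order $p$ on problems for which $\fF$ is affine in $y$.
\end{theorem}

\begin{proof}
Let $P_{m+1}$ be the polynomial of degree at most $m$ that takes the value $\fS_j$ at $c_j$ for $j\le m+1$. Set $g=P_{m+1}$ on $[0,c_{m+1}]$. For small $H$ these stages are well defined, by contraction.

We say that a later stage $i$ is \emph{generated from} a polynomial $P$ if $g=P+\pi$ on $(c_{i-1},c_i]$, where $\pi$ is the polynomial of degree at most $k_*=p-m-2$ for which
\begin{equation}\label{eq:match}
\int_0^{c_i}\tau^k(g-P)\,d\tau=0,\qquad0\le k\le k_* .
\end{equation}
The Gram matrix of the monomials on $[c_{i-1},c_i]$ is invertible. Thus $\pi$ is a fixed linear function of the restriction of $g-P$ to $[0,c_{i-1}]$.

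For $r=m+1,\dots,p-1$ in turn, generate the next $r$ stages from $P_r$. Let $P_{r+1}$ be the polynomial of degree at most $r$ that interpolates $\fS_1$ and the slow values of these $r$ stages. Generate all remaining stages from $P_p$. The weights $\lambda_j$ so obtained depend only on the abscissae. If all $\fS_j$ are equal then $g$ equals their common value, which proves \eqref{eq:ic}.

Put $p_*=p$ in the affine case and $p_*=2m+4$ otherwise. We show by induction that $g-\phi=O(H^{m+1})$, that $P_r-\phi=O(H^{\min(r,p_*)})$ on $[0,1]$, and that each stage generated from $P_r$ has error $O(H^{\min(r,p_*)+1})$.

Let $e$ be the largest error in $v$ on $[0,c_{m+1}]$. Since $\phi^{(k)}=O(H^k)$, interpolation gives $P_{m+1}-\phi=O(H^{m+1}+e)$. Gronwall's inequality gives $e\le CH(H^{m+1}+e)$. So $e=O(H^{m+2})$, which starts the induction.

Now let stage $i$ be generated from $P_r$. On $[0,c_{i-1}]$ we have $g-P_r=O(H^{m+1})$. Therefore $\pi=O(H^{m+1})$, and the bound on $g-\phi$ extends to $[0,c_i]$. By \eqref{eq:match}, the moments of $g-\phi$ up to degree $k_*$ equal those of $P_r-\phi$. Since $m+k_*+3=p+1$, Lemma \ref{lem:moment} gives the stated stage error. Interpolating $r$ such stages together with the exact value $\fS_1$ gives $P_{r+1}-\phi=O(H^{\min(r+1,p_*)})$. This completes the induction. The last stage is generated from $P_p$, so its error is $O(H^{p_*+1})$.
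\end{proof}

\begin{corollary}[Maximal orders]
The maximal order of a method with look-ahead $m$ is $2m+4$. It is four for IMEX-MRI-GARK methods, and four for explicit or solve-decoupled MRI-GARK methods. It is six for lower triangular MRI-GARK methods that need not be solve-decoupled.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:barrier} and \ref{thm:attain}. The method constructed for $m=0$ is explicit, so it is also an IMEX-MRI-GARK method. The one for $m=1$ is lower triangular, and $s=17$ suffices for it.
\end{proof}

\section{Linear Stability}

As in \cite{CR}, we use the test equation $y'=(\lambda^{\{F\}}+\lambda^{\{I\}}+\lambda^{\{E\}})y$. It is convenient to reverse signs and to write
\[
x=-H\lambda^{\{F\}},\qquad w=-H\lambda^{\{I\}},\qquad z=-H\lambda^{\{E\}},\qquad y_{n+1}=R(x,w,z)\,y_n .
\]
Let $\Sigma_\alpha$ be the closed sector $|\arg x|\le\alpha$, including the origin, and let $\PP=\Sigma_{90^\circ}$. Up to this change of sign, the joint stability region of \cite{CR,ZSZ} is
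\[
\J_{\alpha,\beta}=\big\{z\in\PP:\ |R(x,w,z)|\le1\ \text{ for all }x\in\Sigma_\alpha,\ w\in\Sigma_\beta\big\}.
\]
It is always bounded, because $R(0,0,z)$ is a nonconstant polynomial for a consistent IMEX-MRI-GARK method.

For an internally consistent method, substitution in \eqref{eq:method} gives $Y_i=(1-(x+w+z)U_i)y_n$, where $U_1=0$ and
\begin{equation}\label{eq:U}
u_i'=\Delta c_i(1-xu_i)-\sum_j(\gamma_{ij}w+\omega_{ij}z)U_j,\qquad u_i(0)=U_{i-1},\quad U_i=u_i(1).
\end{equation}
In particular, $R=1-(x+w+z)U_s$.

\begin{theorem}[Stability barrier]\label{thm:unstable}
Consider a solve-decoupled IMEX-MRI-GARK method.
\begin{enumerate}
\item[(a)] If it is internally consistent, then for every $\beta\ge0$ the set $\J_{90^\circ,\beta}$ is finite and does not contain $0$.
\item[(b)] If it has order at least three, whether or not it is internally consistent, then $0\notin\J_{90^\circ,\beta}$ for every $\beta>0$.
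\end{enumerate}
\end{theorem}

\begin{proof}
Put $e_l(x)=e^{-\Delta c_lx}$. By Dirichlet's approximation theorem, there are real numbers $\nu_n\to+\infty$ with $e_l(\pm\mathrm{i}\nu_n)\to1$ for all $l$. We also use Harnack's inequality: a nonnegative harmonic function $h$ on $\re x>0$ satisfies $h(t)\ge h(1)\min(t,1/t)$ for $t>0$.

(a) In a fast stage, \eqref{eq:U} gives
\[
U_i=e_iU_{i-1}+\frac{1-e_i}{x}-\sum_{j<i}U_j\int_0^1e^{-\Delta c_ix(1-\sigma)}(\gamma_{ij}w+\omega_{ij}z)\,d\sigma ,
\]
and each integral is a polynomial in $1/x$, $e_i$, $w$ and $z$. In a slow stage, $(1+\bar\gamma_{ii}w)U_i$ is a combination of the earlier $U_j$, with coefficients polynomial in $w$ and $z$. By induction, $U_s\prod_i(1+\bar\gamma_{ii}w)$ is a polynomial in $w$ and $z$ whose coefficients are finite sums
\begin{equation}\label{eq:L}
L(x)=\sum_{k\ge1}E_k(x)\,x^{-k},\qquad E_k\text{ a polynomial in the }e_l,\qquad E_k(0)=0 .
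\end{equation}
Since $U_s(0,0,0)=1$, the function $U_s(\cdot,\cdot,z)$ vanishes identically for only finitely many $z$, and not for $z=0$. Fix any other $z$, and suppose that $z\in\J_{90^\circ,0}$.

There are an integer $d$ and a function $L\not\equiv0$ of the form \eqref{eq:L} such that, for each $x$ with $\re x>0$,
\[
R(x,w,z)=1-w^{1-d}L(x)+O(w^{-d})\qquad\text{as }w\to+\infty .
\]
The bound $|R|\le1$ forces $d\ge1$ and $\re L\ge0$. Now $\pm\mathrm{i}\nu_nL(x\pm\mathrm{i}\nu_n)\to E_1(x)$. The two signs give $\operatorname{Im}E_1\ge0$ and $\operatorname{Im}E_1\le0$ on $\re x>0$. Thus $E_1$ is constant, and so $E_1\equiv0$. Then $L(t)=O(t^{-2})$ as $t\to+\infty$, and Harnack's inequality gives $\re L\equiv0$. So $L$ is constant and tends to zero, a contradiction. Finally, $\J_{90^\circ,\beta}\subset\J_{90^\circ,0}$.

(b) Take one step from zero data on the problem with implicit part $u'=1$ and fast part $q'=(u-t)^2$. The error in $u$ is $H(\sum_{i,j}\bar\gamma_{ij}-1)$. The error in $q$ is $H^3$ times a sum of integrals of squares. At order three both must vanish, so $u=t$ throughout every fast stage. Hence $\sum_j\gamma_{ij}=\Delta c_i$ in those stages. It follows that the sum of the $\bar\gamma_{ij}$ is $1$ over the fast stages and $0$ over the slow stages.

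Differentiating \eqref{eq:method} with respect to $w$ gives
\[
R(x,w,0)=e^{-x}\big(1-wG(-x)+O(w^2)\big),\qquad
G(x)=\sum_{i,j}\int_0^1\gamma_{ij}(\sigma)e^{-x(\tau_i(\sigma)-c_j)}\,d\sigma .
\]
The method is solve-decoupled, so $\tau_i(\sigma)\ge c_j$ in every nonzero term, and $G$ is bounded on $\PP$. Write $G=G_0+G_1$, where $G_0$ collects the slow stages. Then $G_0$ is a polynomial in the $e_l$ with $G_0(0)=0$, while $G_1(0)=1$ and $G_1=O(1/|x|)$ on $\PP$.

Suppose that $0\in\J_{90^\circ,\beta}$, where we may assume $0<\beta<90^\circ$. Letting $w\to0$ in $\Sigma_\beta$ shows that $G$ maps the imaginary axis into $\Sigma_{90^\circ-\beta}$. By the Poisson formula, $G$ maps all of $\PP$ into this closed convex sector. So does $G_0=\lim_nG(\cdot+\mathrm{i}\nu_n)$.

A holomorphic function $F\not\equiv0$ on $\re x>0$ with values in this sector has no zeros, and $\re F^\lambda>0$ for some $\lambda>1$. Harnack's inequality then gives $|F(t)|\ge c\min(t,1/t)^{1/\lambda}$ with $c>0$. Since $G_0(t)=O(t)$ as $t\downarrow0$, we conclude that $G_0\equiv0$. Then $G(t)=O(1/t)$ as $t\to\infty$, so $G\equiv0$. This contradicts $G(0)=1$.
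\end{proof}

\begin{remark}
The order in (b) cannot be lowered. Strang splitting with trapezoidal half-steps for $\fI$ is a second order solve-decoupled method that is not internally consistent. It has $R(x,w,0)=e^{-x}\big(\frac{4-w}{4+w}\big)^2$, so $0\in\J_{90^\circ,90^\circ}$.
\end{remark}

\section{Jointly Stable IMEX-MRI-GARK Methods}

In this section we show that the maximal order is compatible with every pair of angles that Theorem \ref{thm:unstable}(a) does not exclude.

\begin{theorem}[Joint stability at maximal order]\label{thm:stable}
Let $\alpha<90^\circ$, $\varrho>0$ and $p\ge4$. There is an internally consistent, solve-decoupled IMEX-MRI-GARK method of order four with
\[
\J_{\alpha,90^\circ}\supset\{z\in\PP:|z|\le\varrho\}.
\]
It has order $p$ on problems for which $\fF$ is affine in $y$.
\end{theorem}

We first show that slow stages can apply rational functions of $w$ and $z$. We then design a target stability function with a quantified margin. Finally, we modify a method from Theorem \ref{thm:attain} so that it stays within this margin of the target. Throughout, $\widehat x=|x|/(1+|x|)$, and $c$ and $C$ denote positive constants that may change from line to line.

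\subsection{Slow Stage Operations}

Let $\A$ be the ring of functions $P(w,z)/\prod_l(1+\gamma_lw)$, where $P$ is a real polynomial and all $\gamma_l>0$. Let $\A_k$ consist of those that vanish to order at least $k$ at the origin. A \emph{balanced increment} is a combination $H\sum_j(a_j\fI_j+b_j\fE_j)$ with $\sum a_j=\sum b_j=0$. Adding one to a stage, or adding a polynomial multiple of one to a forcing term, preserves \eqref{eq:ic}.

\begin{lemma}[Rational multipliers]\label{lem:ops}
Let $Y$ be the latest stage of an internally consistent method, let $Y_j$ be any stage computed so far, and let $a\in\A_k$ with $k\ge1$. One can append internally consistent, diagonally implicit slow stages, ending again at $Y$, that produce a balanced increment $[a]_j$ with two properties. On the test equation, $[a]_j=a(w,z)(Y_j-y_n)$. On a general problem, $[a]_j=O(H^{k+1})$.
\end{lemma}

\begin{proof}
Let $t$ be the time of $Y$, and let $D$ be a balanced increment. The explicit stage $Y^*=Y+D$ yields the balanced increments
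\[
H\big(\fI(t,Y)-\fI(t,Y^*)\big)\quad\text{and}\quad H\big(\fE(t,Y)-\fE(t,Y^*)\big).
\]
These are $O(H|D|)$, and on the test equation they equal $wD$ and $zD$. The implicit stage
\[
Y^*=Y+D+\gamma H\big(\fI(t,Y^*)-\fI(t,Y)\big)
\]
yields the balanced increment $Y^*-Y$. This is $O(|D|)$, and on the test equation it equals $D/(1+\gamma w)$. In both cases $Y^*-Y$ is balanced, so one more explicit stage returns to $Y$.

The increments $H(\fI_1-\fI_j)$ and $H(\fE_1-\fE_j)$ are $O(H^2)$, and on the test equation they equal $w(Y_j-y_n)$ and $z(Y_j-y_n)$. Each monomial in the numerator of $a$ has degree at least $k$. For each monomial, start from one of these two increments and apply the operations above for the remaining factors and for the denominator. Then add the results.
\end{proof}

\subsection{A Target Stability Function}

Fix an even integer $K>p$.

\begin{lemma}[Approximations with real poles]\label{lem:r}
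There are real rational functions $r_n$, with no pole other than $w=-n$, such that $r_n=e^{-w}+O(w^K)$ and $1-|r_n(w)|\ge c_n\widehat w^K$ on $\PP$, where $c_n>0$. They converge to $e^{-w}$ locally uniformly in $\mathbb{C}$.
\end{lemma}

\begin{proof}
Let $r=P/Q$ be the Pad\'e approximant of $e^{-w}$ with degrees $K/2-1$ and $K/2$. It has order $K-1$ and satisfies $|r|\le1$ on $\PP$ \cite[Theorem IV.4.12]{HW}. The polynomial $|Q(\mathrm{i}t)|^2-|P(\mathrm{i}t)|^2$ has degree $K$ and is $O(t^K)$, so it is a positive multiple of $t^K$. Hence $|r|<1$ on $\PP\setminus\{0\}$, and $r(\infty)=0$. Near the origin $r'/r$ is close to $-1$, so $1-|r|\ge c(\re w+|\operatorname{Im}w|^K)$ there. Thus $1-|r|\ge c\widehat w^K$ on $\PP$.

The variable $\zeta=w/(1+w)$ maps $\PP\cup\{\infty\}$ onto the disc $|\zeta-\frac12|\le\frac12$, and $|\zeta|\le\sqrt2\,\widehat w$. Write $r=S(\zeta)+\zeta^Kh(\zeta)$, where $S$ is a polynomial and $h$ is holomorphic near the closed disc. Replace $h$ by a sufficiently long partial sum of its Taylor series at $\frac12$. This gives $r_1$, and we set $r_n(w)=r_1(w/n)^n$.
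\end{proof}

The stability margin will be measured by the bounded function
\begin{equation}\label{eq:M}
M(x,w)=\widehat x\,\Big(\frac1{1+|x|}+\frac1{(1+|w|)^2}\Big)+\frac{\widehat w^K}{(1+|w|)^2}.
\end{equation}
Given $N$, put $s=N+1$, $c_j=(j-1)/N$ and $V_j(x)=\int_0^{c_j}e^{-\ell x}\,d\ell$. These are the values of $U_j$ when $w=z=0$.

\begin{lemma}[Target function]\label{lem:target}
Let $\alpha<90^\circ$. For every sufficiently large $N$ there are $\kappa>0$ and real rational functions $a_2,\dots,a_s$, bounded on $\PP$ and with only negative real poles, such that $T(x,w)=\sum_ja_j(w)V_j(x)$ has these properties:
\begin{enumerate}
\item[(i)] $a_s(0)=1$, and $a_j(0)=0$ for $j<s$;
\item[(ii)] $T(0,w)=(1-e^{-w})/w+O(w^p)$;
\item[(iii)] $|1-(x+w)T(x,w)|\le1-\kappa M(x,w)$ on $\Sigma_\alpha\times\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A continuous kernel.} For $0<\varepsilon\le1$ and $r=r_n$, put
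\[
\rho=\frac1{1+\varepsilon w},\qquad\nu=\rho w,\qquad k(\ell)=\rho e^{-\ell\nu},\qquad b(w)=\frac{r(w)-e^{-\nu}}{w}.
\]
On $\PP$ we have $\re\nu\ge0$, $|\nu|\le1/\varepsilon$ and $|b|\le2/|w|$. Also, $b\to0$ locally uniformly as $\varepsilon\to0$ and $n\to\infty$. Therefore $\|b\|=\sup_\PP|b|\to0$, and we assume $\|b\|\le1$. Define
\[
T_0=\int_0^1k(\ell)e^{-\ell x}\,d\ell-be^{-x},\qquad R_0=1-(x+w)T_0 .
\]
Let $Q=1/x+1/w$ and $\theta=\varepsilon/(\varepsilon+Q)$, with $\theta=0$ if $xw=0$. Since $(x+w)\rho/(x+\nu)=1-\theta$, we obtain
\begin{equation}\label{eq:R0}
R_0=\theta\,(1-e^{-x-\nu})+e^{-x}(r+xb).
\end{equation}
On $\Sigma_\alpha\times\PP$ we have $\re Q\ge\cos\alpha/|x|$. Consequently $|\theta|\le\min(1,\varepsilon|x|/\cos\alpha)$ and
\begin{equation}\label{eq:theta}
1-|\theta|^2=\frac{2\varepsilon\re Q+|Q|^2}{|\varepsilon+Q|^2}\ge\Big(1+\frac{|x|}{\cos\alpha}\Big)^{-2}.
\end{equation}
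By \eqref{eq:R0}, $|R_0-\theta|\le(2+|x|)e^{-|x|\cos\alpha}$. So there is $X\ge1$, depending only on $\alpha$, such that $|R_0-\theta|\le\frac14(1-|\theta|^2)$ for $|x|\ge X$. For these $x$ we get $1-|R_0|\ge\frac14(1-|\theta|^2)$.

Now fix $\varepsilon$ and $n$ so that $2\varepsilon/\cos\alpha+\|b\|\le\frac12e^{-X}\cos\alpha$. For $|x|\le X$, equation \eqref{eq:R0} gives
\begin{align*}
1-|R_0|&\ge(1-e^{-\re x})+e^{-\re x}(1-|r|)-\Big(\frac{2\varepsilon}{\cos\alpha}+\|b\|\Big)|x|\\
&\ge e^{-X}\big(\tfrac12|x|\cos\alpha+c_n\widehat w^K\big)\ge cM .
\end{align*}
For $|x|\ge X$ and $w\ne0$, use $|w|^{-2}\le2|Q|^2+2/|x|$. The numerator in \eqref{eq:theta} is then at least $c(|x|^{-1}+|w|^{-2})$, and the denominator is at most $(2+1/|w|)^2$. Hence
\[
1-|\theta|^2\ge c\big(|x|^{-1}+(1+|w|)^{-2}\big)\ge cM,
\]
which also holds for $w=0$. We have shown that $1-|R_0|\ge2\kappa M$ on $\Sigma_\alpha\times\PP$, for some $\kappa>0$.

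\emph{Discretization.} For $N\ge2$, put
\[
k_N(\ell)=\rho\Big(1-\frac\nu N\Big)^{\lfloor N\ell\rfloor},\qquad
\psi(x)=N\int_{1-1/N}^1e^{-\ell x}\,d\ell,\qquad
b_N=\int_0^1k_N\,d\ell-\frac{1-r}{w},
\]
and define $T=\int_0^1k_N(\ell)e^{-\ell x}\,d\ell-b_N\psi$. The kernel of $T$ is a step function on the grid $c_j$. Its values are real rational functions of $w$, bounded on $\PP$, with poles only at $-1/\varepsilon$ and $-n$. So $T$ has the required form. At $w=0$ we have $k_N=1$ and $b_N=0$, which gives (i). Also $T(0,w)=(1-r)/w$, which gives (ii).

Since $b_N=b+\int_0^1(k_N-k)$,
\[
T-T_0=\int_0^1(k_N-k)(e^{-\ell x}-\psi)\,d\ell-b\,(\psi-e^{-x}).
\]
The constants below are independent of $N$. As $\nu$ is bounded,
\[
|k_N-k|\le C|\rho|\min(\ell,1/N)\le C\frac{(\ell/N)^{1/2}}{1+|w|},\qquad|b|\le\frac{C}{1+|w|}.
\]
For $x\in\Sigma_\alpha$ we have $|e^{-\ell x}-\psi|\le|x|$, $|\psi|\le e^{-\re x/2}$ and $|\psi-e^{-x}|\le|x|e^{-\re x/2}/N$. We also have $\int_0^1\ell^{1/2}|e^{-\ell x}|\,d\ell\le C|x|^{-3/2}$. Treating $|x|\le1$ and $|x|\ge1$ separately, we find
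\[
|T-T_0|\le\frac{CN^{-1/2}\,\widehat x}{(1+|x|)^{3/2}(1+|w|)}.
\]
By the arithmetic-geometric mean inequality,
\[
|x+w|\,|T-T_0|\le CN^{-1/2}\,\widehat x\Big(\frac{1}{(1+|x|)^{1/2}(1+|w|)}+\frac1{(1+|x|)^{3/2}}\Big)\le CN^{-1/2}M .
\]
This proves (iii) for large $N$.
\end{proof}

\subsection{Fourth-order Methods}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Fix $N$ so large that Lemma \ref{lem:target} applies and that Theorem \ref{thm:attain} applies with $m=0$ and $c_j=(j-1)/N$. Call the resulting explicit method the base method. Stage indices below refer to its stages. Its forcing has the form
\[
g=\fS_1+\sum_{j\ge2}\lambda_j(\tau)(\fS_j-\fS_1),\qquad\lambda_j(\tau)=0\ \text{ for }\tau\le c_j .
\]
Let $0<\eta\le1$, let $w,z\in\PP$ with $|z|\le\eta$, and put $\xi=w+z\in\PP$. Then $1+|w|$ and $1+|\xi|$ agree within a factor of two. The constants $C$ below do not depend on $\eta$.

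\emph{Step 1: the explicit variable.} We would like to use the target $T(x,\xi)$, but its poles depend on $z$. To remove this dependence, let $\prod_l(1+\gamma_lw)$ be a common denominator of the $a_j$, and set
\[
\theta_l=\Big(\frac{\gamma_lz}{1+\gamma_lw}\Big)^{K+2}(\gamma_l\xi)^K,\qquad
\Theta=\prod_l(1-\theta_l),\qquad a_j^*=\Theta\,a_j(\xi).
\]
On the line $1+\gamma_l\xi=0$ we have $\theta_l=1$. So the numerator of $1-\theta_l$ is divisible by $1+\gamma_l\xi$, and $a_j^*\in\A$. Moreover $1-\Theta\in\A_p$, and
\[
|1-\Theta|\le C\eta\,\widehat\xi^{\,K}(1+|\xi|)^{-2}\le C\eta M(x,\xi).
\]
Put $T^*=\sum_ja_j^*V_j=\Theta\,T(x,\xi)$. Lemma \ref{lem:target}(iii) gives $|(x+\xi)T(x,\xi)|\le2$, and therefore
\begin{equation}\label{eq:Tstar}
|1-(x+\xi)T^*|\le1-(\kappa-C\eta)M(x,\xi)\qquad\text{for }x\in\Sigma_\alpha .
\end{equation}
The $a_j^*$ are bounded uniformly in $\eta$, and by (i),
\begin{equation}\label{eq:near0}
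|T^*-V_s|\le C\frac{|w|+|z|}{1+|x|}\qquad\text{for }\re x\ge-1 .
\end{equation}

\emph{Step 2: filtering the base method.} Put
\[
\chi=\Big(1-\Big(\frac{w}{\eta+w}\Big)^p\Big)^3,\qquad\mu=\xi\chi .
\]
Then $1-\chi\in\A_p$ and $|\chi|\le C(1+|w|/\eta)^{-3}$. Hence
\begin{equation}\label{eq:mu}
|\mu|\le(|w|+|z|)\,|\chi|\le C\eta(1+|w|)^{-2}.
\end{equation}
In the forcing $Hg$, replace each $H(\fS_j-\fS_1)$ by $H(\fS_j-\fS_1)+[\xi(1-\chi)]_j$, using Lemma \ref{lem:ops}. This changes $Hg$ by $O(H^{p+2})$. By Gronwall's inequality and induction on the stages, it changes each stage by $O(H^{p+2})$.

On the test equation the new increment equals $-\mu(Y_j-y_n)$. Thus $Y_j=(1-(x+\xi)U_j)y_n$, where
\[
U_j=V_j-\mu\sum_{2\le l<j}U_l\int_0^{c_j}e^{-x(c_j-\tau)}\lambda_l(\tau)\,d\tau .
\]
Each $U_j$ is entire in $x$ and polynomial in $\mu$, and $U_2=V_2$. Integration by parts shows that $V_j$ and the integrals are $O(1/(1+|x|))$ on $\re x\ge-1$. By induction,
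\begin{equation}\label{eq:UV}
|U_j-V_j|\le C\frac{|\mu|}{1+|x|}\qquad\text{for }\re x\ge-1 .
\end{equation}
The unfiltered method corresponds to $\mu=\xi$, and it has order $p$ when $\fF=0$. So at $x=0$,
\begin{equation}\label{eq:Us0}
U_s=(1-e^{-\mu})/\mu+O(\mu^p).
\end{equation}

\emph{Step 3: the final correction.} Define
\[
\mathcal{E}(x)=\chi\,(U_s-T^*)+(1-\chi)\sum_ja_j^*\,(U_j-V_j).
\]
The function $\mathcal{E}(0)$ of $(w,z)$ lies in $\A$. It lies in $\A_p$ by \eqref{eq:Us0} and Lemma \ref{lem:target}(ii), because $1-\chi$, $1-\Theta$ and $\mu-\xi$ all lie in $\A_p$. Therefore
\[
U:=\chi U_s+(1-\chi)\sum_ja_j^*U_j-N\mathcal{E}(0)U_2=U_s+\sum_jm_jU_j
\]
with multipliers $m_j\in\A_p$. We finish the step with the slow stage
\[
y_{n+1}=Y_s+\sum_j[m_j]_j .
\]
The added term is $O(H^{p+1})$, so the method keeps both orders of the base method. It is an internally consistent, solve-decoupled IMEX-MRI-GARK method, and its stability function is $R=1-(x+\xi)U$.

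\emph{Step 4: stability.} By \eqref{eq:near0}, \eqref{eq:mu} and \eqref{eq:UV},
\[
|\mathcal{E}(x)|\le\frac{C\eta}{(1+|x|)(1+|w|)^2}\qquad\text{for }\re x\ge-1 .
\]
The function $U-T^*=\mathcal{E}(x)-N\mathcal{E}(0)V_2(x)$ obeys the same bound. It is entire in $x$, and it vanishes at $x=0$ because $NV_2(0)=1$. The Schwarz lemma on $|x|\le1$ therefore improves the bound by a factor $C\widehat x$. Consequently,
\[
|x+\xi|\,|U-T^*|\le C\eta\,\widehat x\Big(\frac1{(1+|w|)^2}+\frac1{1+|x|}\Big)\le C\eta M(x,\xi).
\]
Together with \eqref{eq:Tstar}, this gives $|R|\le1-(\kappa-C\eta)M(x,\xi)$ for $x\in\Sigma_\alpha$. For small $\eta$ the right side is at most $1$, and then $\J_{\alpha,90^\circ}\supset\{z\in\PP:|z|\le\eta\}$.

Finally, $n$ consecutive steps of size $H/n$ form one step of a method in the same class, with the same orders. Its stability function is $R(x/n,w/n,z/n)^n$. The sectors are invariant under scaling, so it suffices to take $n\ge\varrho/\eta$.
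\end{proof}

Theorems \ref{thm:unstable}(a) and \ref{thm:stable} together give the following.

\begin{corollary}[Attainable angles]
Let $\alpha,\beta\in[0^\circ,90^\circ]$. An internally consistent, solve-decoupled IMEX-MRI-GARK method of order four for which $\J_{\alpha,\beta}$ has an interior point exists if and only if $\alpha<90^\circ$.
\end{corollary}

\section{Conclusions}

We have determined the maximal order of multirate infinitesimal methods that pass through each step once, forward in time. It is $2m+4$, where $m$ is the look-ahead, and so it is four for IMEX-MRI-GARK methods. The obstruction is the curvature of the fast function, which acts on the error of the first fast stage. A fifth order IMEX method for general problems must leave this class, for example by restarting the fast solution as in \cite{FRR}.

We have also determined the sector angles at which internally consistent, solve-decoupled methods can be jointly stable. Order four imposes no additional restriction: the implicit sector may be the whole half-plane, and the fast sector may be any smaller one.

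Several questions remain. Theorem \ref{thm:stable} is an existence result for the scalar test equation. Its methods use very many stages, we have not tested them numerically, and we make no claim about their efficiency. The least number of stages needed for given angles is unknown. At $\alpha=90^\circ$, Theorem \ref{thm:unstable} does not treat solve-coupled methods, nor the angle $\beta=0$ without internal consistency. Finally, all orders in this paper are classical, and we have not studied order reduction on stiff problems.

\end{document}
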